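# A short proof of the Boyer–Galicki join theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove, in full, the theorem of Boyer and Galicki on the join of two quasi-regular Sasakian–Einstein orbifolds and its lattice of Einstein orbifolds. One explicit formula gives all the metrics, and the join is its symmetric case. The statement about rational cohomology follows by rescaling a grading. The proof uses no inversion theorem for Hodge orbifolds, no existence theorem for Einstein metrics and no Hodge theory.

## 1. The theorem

Orbifolds are compact, connected and effective. As in [BG], "simply connected" means $\pi_1^{orb}=0$, and an orbifold is *smooth* if all its local groups are trivial.

A *Sasakian* orbifold $(S,g)$ of dimension $2n+1\ge3$ has a unit Killing field $\xi$, with dual 1-form $\eta$, such that $g^T=g-\eta^2$ is a Kähler metric on the local orbit spaces of $\xi$, with Kähler form $\frac12d\eta=g^T(J\cdot,\cdot)$. This is the standard transverse form of the condition that the cone over $S$ be Kähler [Sp, §1].

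We call $S$ *quasi-regular* if the flow of $\xi$ is periodic. A positive constant multiple $V$ of $\xi$ then generates an effective action of $S^1=\mathbb R/2\pi\mathbb Z$, whose quotient is a Kähler orbifold $Z$. The *order* of $S$ is the least common multiple of the orders of the local groups of $Z$. If $S$ is Einstein, its *index* is the largest integer dividing $c_1(Z)$ in $H^2_{orb}(Z;\mathbb Z)$.

Let $S_1,S_2$ be simply connected quasi-regular Sasakian–Einstein orbifolds, with dimensions $2n_i+1$, orders $m_i$ and indices $I_i$. Put $n=n_1+n_2$. The *relative indices* are $l_i=I_i/\gcd(I_1,I_2)$. The torus $T^2$ acts on $S_1\times S_2$. For each lattice point $p=(p_1,p_2)\in\mathbb Z_{>0}^2$, define
$$
K_p=\{t\in T^2: t_1^{p_1}t_2^{p_2}=1\},\qquad M_p=(S_1\times S_2)/K_p .
$$
The *join* is $S_1\star S_2=M_l$, where $l=(l_1,l_2)$.

**Theorem** (Boyer–Galicki [BG, Theorem A]).

**(a)** Every $M_p$ is an orbifold of dimension $2n+1$ with an Einstein metric of positive scalar curvature.

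**(b)** $S_1\star S_2$ is a simply connected quasi-regular Sasakian–Einstein orbifold.

**(c)** If $S_1$ and $S_2$ are smooth, then $S_1\star S_2$ is smooth if and only if $\gcd(m_1l_2,m_2l_1)=1$.

**(d)** $H^q(M_p;\mathbb Q)\cong H^q(S_1\star S_2;\mathbb Q)$ for all $p$ and $q$.

Parts (a) and (d) are the assertion that there is a two-dimensional lattice of Einstein orbifolds with the rational cohomology of the join, as made precise in [BG, Theorem 6.2].

### Earlier proofs

Kobayashi [Ko] constructed Einstein metrics on circle bundles over positive Kähler–Einstein manifolds. Wang and Ziller [WZ] treated torus bundles over products of such manifolds, by proving that a nonlinear algebraic system has a solution. Hoxha, Martinez-Acosta and Pope [HMP] gave another existence proof for smooth circle bundles.

The proof in [BG] builds the join upwards from $Z_1\times Z_2$. It classifies line orbibundles, chooses the one with class $c_1/\mathrm{Ind}$, and applies an inversion theorem to make its total space Sasakian. Simple connectivity comes from a Ricci bound and a covering argument. The bundle is then identified with a quotient of $S_1\times S_2$ in order to prove (c). Part (a) is a separate argument, referred to [WZ]. For (d), the tools supplied are harmonic theory and a comparison of spectral sequences.

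The later treatments that I know, such as [BGO, §2], [BHLT, §2.3] and [BT, §2], extend the join to Sasakian spaces that need not be Einstein. They keep the orbifold Boothby–Wang construction.

### What is new

The theorem is that of Boyer and Galicki, and the metrics are those of Wang and Ziller. The quotient description and the stabilizer count in (c) are also in [BG]. The contribution here is a complete proof with three simplifications.

1. **The metric is chosen before the bundle.** Formula (3) below is an explicit arc of local Einstein metrics. Its horizontal Einstein equations are the identity $1-\sin^2=\cos^2$. The arc passes through every lattice direction, and its symmetric point is the join. Thus one calculation gives the metrics in both (a) and (b).
2. **Part (d) is linear algebra.** A diagonal map conjugates the Euler class operators of any two lattice points. No Betti number is computed, and no Kähler property is used.
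3. **No bundle is built from a cohomology class.** All spaces are quotients from the start. The index enters only through Lemma 2, which identifies it with the normalized period of the flow of $\xi$.

The argument also corrects the recipe for (a) given in the arXiv text of [BG]; see §4.

### Background used

Besides the homotopy sequence, the Gysin sequence and the Künneth formula, we use only the following generalities on orbifolds [Ha, ALR].

- The orbifold homotopy and cohomology groups of $X$ are those of its classifying space $BX$. One has $B(X\times Y)\simeq BX\times BY$ and $H^*(BX;\mathbb Q)=H^*(X;\mathbb Q)$. Real Chern classes are represented by curvature forms.
- Let a compact abelian Lie group $G$ act effectively on $X$ with finite stabilizers. Then $X/G$ is an orbifold, and $BX\to B(X/G)$ is a principal $G$-bundle up to homotopy. If $X$ is smooth, the local groups of $X/G$ are the stabilizers.

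## 2. Two lemmas

The first lemma is the classical curvature formula for circle bundles ([Ko], [Be, 9.36]). We include its proof.

**Lemma 1.** Let $(U,h)$ be a Riemannian manifold, and let $\theta=ds+\beta$ on $U\times\mathbb R$, where $\beta$ is a 1-form on $U$. Suppose that $d\theta=2h(A\cdot,\cdot)$ with $A$ parallel. Then $g=h+\theta^2$ satisfies
$$
\mathrm{Ric}_g=\mathrm{Ric}_h-2h(A\cdot,A\cdot)+|A|^2\theta^2,\qquad\text{where } |A|^2=-\operatorname{tr}A^2 .
$$

*Proof.* Put $\xi=\partial_s$, and identify vector fields $X,Y,W$ on $U$ with their lifts to $\ker\theta$. The connection
$$
\nabla_XY=\nabla^h_XY-h(AX,Y)\xi,\qquad \nabla_X\xi=\nabla_\xi X=AX,\qquad\nabla_\xi\xi=0
$$
is metric and torsion-free. Since $A$ is parallel, its curvature satisfies $R(X,Y)\xi=0$, $R(X,\xi)\xi=-A^2X$, and
$$
R(X,Y)W=R^h(X,Y)W-h(AY,W)AX+h(AX,W)AY+2h(AX,Y)AW .
$$
The first two identities give $\mathrm{Ric}_g(Y,\xi)=0$ and $\mathrm{Ric}_g(\xi,\xi)=|A|^2$. The trace of the third over $X$ is $\mathrm{Ric}_h(Y,W)-3h(AY,AW)$, and the direction $\xi$ adds $h(AY,AW)$. ∎

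Apply the lemma to $S_i$, with $A=J_i$. The Einstein constant must be $2n_i$, and so $\mathrm{Ric}(g_i^T)=2(n_i+1)g_i^T$. We normalize by setting
$$
h_i=(n_i+1)g_i^T,\qquad \alpha_i=(n_i+1)\eta_i .
$$
Then
$$
\mathrm{Ric}_{h_i}=2h_i,\qquad d\alpha_i=2h_i(J_i\cdot,\cdot). \tag{1}
$$
In particular, $d\alpha_i$ is the Ricci form of $Z_i$.

Let $e_i\in H^2(BZ_i;\mathbb Z)$ be the Euler class of $S_i\to Z_i$. Our sign convention is that a circle bundle with connection form $\gamma$ has real Euler class $[d\gamma]/2\pi$.

**Lemma 2.** $\alpha_i(V_i)=I_i$ and $c_1(Z_i)=I_ie_i$.

*Proof.* Drop the subscript, and let $\lambda$ be the positive constant $\alpha(V)$. Then $\alpha/\lambda$ is a connection form, so in real cohomology
$$
c_1(Z)=[d\alpha]/2\pi=\lambda e .
$$
Since $\pi_1(BS)=0$, the homotopy sequence shows that $\pi_1(BZ)=0$ and that $\pi_2(BZ)\to\pi_1(S^1)=\mathbb Z$ is onto. Up to sign, this map is evaluation of $e$. Hence some sphere $\Sigma$ in $BZ$ has $\langle e,\Sigma\rangle=1$.

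It follows that $\lambda=\langle c_1(Z),\Sigma\rangle$ is an integer, and that every integer dividing $c_1(Z)$ divides $\lambda$. Conversely, $H^2(BZ;\mathbb Z)$ injects into $H^2(BZ;\mathbb R)$ because $\pi_1(BZ)=0$. So $c_1(Z)=\lambda e$ holds integrally, and $\lambda=I$. ∎

## 3. Proof of the theorem

The group $K_p$ is one-dimensional and acts effectively with finite stabilizers. So $M_p$ is an orbifold of dimension $2n+1$. The character $t_1^{p_1}t_2^{p_2}$ identifies $T^2/K_p$ with $S^1$. This makes $M_p$ a circle orbibundle over $Z_1\times Z_2$, with Euler class $p_1e_1+p_2e_2$.

### (a) The Einstein metrics

Consider the arc of pairs $(\phi_1,\phi_2)\in[0,\pi/2)^2$ satisfying
$$
n_1\tan^2\phi_1+n_2\tan^2\phi_2=1 . \tag{2}
$$
For each point of the arc, define $T^2$-invariant tensors on $S_1\times S_2$ by
$$
\boxed{\;g=\sum_i\cos^2\phi_i\;h_i+\theta^2,\qquad \theta=\sum_i\sin\phi_i\cos\phi_i\;\alpha_i .\;} \tag{3}
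$$

The Lie algebra of $K_p$ is spanned by $p_2V_1-p_1V_2$. By Lemma 2, $\theta$ vanishes on this vector exactly when
$$
p_2I_1\sin2\phi_1-p_1I_2\sin2\phi_2=0 . \tag{4}
$$
The left side is positive at the end $\phi_2=0$ of the arc and negative at the end $\phi_1=0$. Choose a point of the arc where it vanishes. Then $\theta$ descends to a positive constant multiple of a connection form on $M_p\to Z_1\times Z_2$, and $g$ descends to a Riemannian metric on $M_p$.

By (1), Lemma 1 applies in orbifold charts, with
$$
h=\sum_i\cos^2\phi_i\,h_i,\qquad A=(\tan\phi_1)J_1\oplus(\tan\phi_2)J_2 .
$$
Since $\mathrm{Ric}_h=2h_1+2h_2$, it gives
$$
\mathrm{Ric}_g=2\sum_i(1-\sin^2\phi_i)\,h_i+2\Big(\sum_i n_i\tan^2\phi_i\Big)\theta^2=2g .
$$

### (b) The join

For $p=l$ we have $l_2I_1=l_1I_2$. So (4) holds at the symmetric point $\phi_1=\phi_2$, where $\tan^2\phi_i=1/n$. There (3) reads
$$
\frac gn=\frac{h_1+h_2}{n+1}+\eta^2,\qquad \eta=\frac{\alpha_1+\alpha_2}{n+1}. \tag{5}
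$$
By (1), $\frac12d\eta$ is the Kähler form of $(h_1+h_2)/(n+1)$. The field dual to $\eta$ is a constant multiple of the generator of the isometric action of $T^2/K_l$. Hence the Einstein metric (5) is Sasakian and quasi-regular.

Because $l_1$ and $l_2$ are coprime, $\tau\mapsto(\tau^{l_2},\tau^{-l_1})$ is an isomorphism $S^1\to K_l$. The exact sequence
$$
0=\pi_1^{orb}(S_1\times S_2)\to\pi_1^{orb}(M_l)\to\pi_0(K_l)=0
$$
shows that $M_l$ is simply connected.

This is the same join as in [BG, (4.2)–(4.3)]. The transverse metrics agree, and by Lemma 2 our Euler class is $c_1(Z_1\times Z_2)/\gcd(I_1,I_2)$.

### (c) Smoothness

Let $S_1,S_2$ be smooth. Write $d_i(x_i)$ for the order of the stabilizer of $x_i\in S_i$ in $S^1$, so that $m_i$ is the least common multiple of the numbers $d_i(x_i)$.

The element $(\tau^{l_2},\tau^{-l_1})$ fixes $(x_1,x_2)$ exactly when $\tau^{d_1(x_1)l_2}=\tau^{d_2(x_2)l_1}=1$. The corresponding local group of $M_l$ therefore has order
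$$
\gcd\big(d_1(x_1)l_2,\;d_2(x_2)l_1\big).
$$
The points $x_1$ and $x_2$ vary independently. So a prime divides one of these orders if and only if it divides both $m_1l_2$ and $m_2l_1$.

### (d) Cohomology

Use rational coefficients. Let $L_p$ be multiplication by $p_1e_1+p_2e_2$ on $H^*=H^*(Z_1)\otimes H^*(Z_2)$. The Gysin sequence gives
$$
H^q(M_p)\cong\operatorname{coker}\big(L_p:H^{q-2}\to H^q\big)\oplus\ker\big(L_p:H^{q-1}\to H^{q+1}\big).
$$
Let $\Psi$ be the degree-preserving linear automorphism of $H^*$ that multiplies $H^j(Z_1)\otimes H^k(Z_2)$ by $p_1^{\lfloor j/2\rfloor}p_2^{\lfloor k/2\rfloor}$. Multiplication by $e_i$ raises the degree in the $i$-th factor by two. Hence $\Psi(e_iu)=p_ie_i\Psi(u)$ for all $u$, and
$$
L_p=\Psi\,L_{(1,1)}\,\Psi^{-1}.
$$
Up to isomorphism, the kernel and cokernel above are therefore independent of $p$. This proves (d) and completes the proof of the theorem. ∎

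## 4. Complements

These remarks are not needed for the proof above.

**The join is commutative and associative.** Commutativity is clear. By (5), the normalized tensors of $S_1\star S_2$ are $h_1+h_2$ and $\alpha_1+\alpha_2$. The field $V_i$ projects to $l_iV$, where $V$ generates the circle action on the join. By Lemma 2, the join therefore has index $I_i/l_i=\gcd(I_1,I_2)$.

It follows that $(S_1\star S_2)\star S_3$ is the quotient of $S_1\times S_2\times S_3$ by the kernel of the character $\prod_i t_i^{I_i/\gcd(I_1,I_2,I_3)}$, with normalized tensors $\sum h_i$ and $\sum\alpha_i$. This description is symmetric in the three factors, which proves associativity.

**Other coefficients.** The proof of (d) only needs $p_1$ and $p_2$ to be invertible in the coefficient field. It therefore gives
$$
H^q_{orb}(M_p;F)\cong H^q_{orb}(S_1\star S_2;F)
$$
for every field $F$ in which $p_1p_2l_1l_2\neq0$.

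**The fibre length must vary independently.** The proof of Theorem 6.2(v) in the arXiv text of [BG] describes the Einstein metric on $M_p$ as the Riemannian quotient of $\lambda_1g_1+\lambda_2g_2$, where the $g_i$ are the given Sasakian–Einstein metrics. Taken literally, this does not work.

Such a quotient has the form $\sum\lambda_ig_i^T+(\sum y_i\eta_i)^2$, where the numbers $w_i=y_i^2/\lambda_i$ are positive and sum to $1$. By Lemma 1, its horizontal and vertical Ricci eigenvalues are
$$
\rho_i=\frac{2(n_i+1-w_i)}{\lambda_i},\qquad \rho_0=\sum_i\frac{2n_iw_i}{\lambda_i}.
$$
Since $w_i<1$, we get $\rho_0<w_1\rho_1+w_2\rho_2$. So the three eigenvalues are never all equal. The theorem itself is unaffected, because the Wang–Ziller ansatz, of which (3) is a parametrization, leaves the fibre length free.

## References

[ALR] A. Adem, J. Leida and Y. Ruan, *Orbifolds and Stringy Topology*, Cambridge University Press, 2007.

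[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BG] C. P. Boyer and K. Galicki, *On Sasakian–Einstein geometry*, Internat. J. Math. 11 (2000), 873–909; arXiv:math/9811098. Numbering follows the arXiv text.

[BGO] C. P. Boyer, K. Galicki and L. Ornea, *Constructions in Sasakian geometry*, arXiv:math/0602233.

[BHLT] C. P. Boyer, H. Huang, E. Legendre and C. W. Tønnesen-Friedman, *Reducibility in Sasakian geometry*, arXiv:1606.04859.

[BT] C. P. Boyer and C. W. Tønnesen-Friedman, *Robustness of CSC Sasaki existence under the join operation*, arXiv:2604.09893.

[Ha] A. Haefliger, *Groupoïdes d'holonomie et classifiants*, Astérisque 116 (1984), 70–97.

[HMP] P. Hoxha, R. R. Martinez-Acosta and C. N. Pope, *Kaluza–Klein consistency, Killing vectors, and Kähler spaces*, arXiv:hep-th/0005172.

[Ko] S. Kobayashi, *Topology of positively pinched Kaehler manifolds*, Tôhoku Math. J. 15 (1963), 121–139.

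[Sp] J. Sparks, *Sasaki–Einstein manifolds*, arXiv:1004.2461.

[WZ] M. Y. Wang and W. Ziller, *Einstein metrics on principal torus bundles*, J. Differential Geom. 31 (1990), 215–248.
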